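# A short proof of the classification of Ulrich ideals of rational double points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto, Ozeki, Takahashi, Watanabe and Yoshida classified the Ulrich ideals of rational double points using the McKay correspondence and cycles on the minimal resolution. We prove their theorem with textbook commutative algebra and a first-order Taylor expansion. The proof works in every characteristic other than 2. We then deduce their classification of Ulrich modules.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic different from 2. Put
$$R=k[[x,y]],\qquad S=R[[z]],\qquad f=z^2+g(x,y),\qquad A=S/fS,$$
where $g$ is one of the polynomials in Table 1. Let $\mathfrak m$ be the maximal ideal of $A$. We write $\lambda$ for length and $\mu$ for the minimal number of generators.

An $\mathfrak m$-primary ideal $I$ is an *Ulrich ideal* if

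- it is not a parameter ideal, that is, $\mu(I)\ge3$;
- $I/I^2$ is free over $A/I$; and
- $I^2=QI$ for some parameter ideal $Q\subset I$.

The choice of the reduction $Q$ does not matter, because $\lambda(A/QI)=e_I(A)+2\lambda(A/I)$.

**Table 1.**

| Type | $g$ | Ideals |
|---|---|---|
| $A_n$, $n\ge1$ | $x^2+y^{n+1}$ | $(x,y^\ell,z)$ for $1\le\ell\le (n+1)/2$ |
| $D_n$, $n\ge4$ | $x^2y+y^{n-1}$ | $(x,y^\ell,z)$ for $1\le\ell\le (n-1)/2$; $(x^2,y,z)$; and, if $n=2m$, the two ideals $(x\pm\sqrt{-1}\,y^{m-1},y^m,z)$ |
| $E_6$ | $x^3+y^4$ | $(x,y^\ell,z)$ for $\ell=1,2$ |
| $E_7$ | $x^3+xy^3$ | $(x,y^\ell,z)$ for $\ell=1,2,3$ |
| $E_8$ | $x^3+y^5$ | $(x,y^\ell,z)$ for $\ell=1,2$ |

**Theorem 1.** *Let $I\subset A$ be an $\mathfrak m$-primary ideal, and let $J$ be its preimage in $S$. The following are equivalent.*

- (a) *$I$ is an Ulrich ideal.*
- (b) *$I/I^2$ is a free $A/I$-module of rank at least 3.*
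- (c) *$f\in J^2$.*
- (d) *$I$ appears in Table 1.*

In characteristic 0, the rings $A$ are the completions of the two-dimensional Gorenstein rational singularities with residue field $k$, and completion induces a bijection on Ulrich ideals. Thus (a)⇔(d) is the main theorem of Goto, Ozeki, Takahashi, Watanabe and Yoshida [G2, Theorem 1.4].

### Previous work

The only complete proof of the classification that I know is the one in [G2]. It is also the proof cited in the recent paper of Maeda and Yoshida [MY]. It has four stages:

1. It passes from Ulrich ideals to Ulrich modules by the syzygy theorem of [G1].
2. It represents the ideals on the minimal resolution, using the theory of good ideals.
3. It derives a criterion on cycles from the McKay correspondence and Kato's Riemann–Roch formula.
4. It searches through chains of cycles on each Dynkin diagram.

The same authors treat simple singularities through Ulrich modules in the symposium report [G3], of which I have seen only the opening.

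The closest algebraic result is Isobe's characterization of Ulrich ideals in hypersurfaces [Is, §3]. It includes the implication (a)⇒(c), which he credits to Yoshida. That implication is proved there using matrix factorizations and the structure theorem of [G1] for the minimal free resolution of an Ulrich ideal. Condition (c) itself occurs in the definition of a simple singularity in [BGS].

### What is new

The contribution is the proof in Section 2, which needs none of the four stages above and no result about Ulrich ideals. It rests on two observations.

- A short induction due to Vasconcelos [V], reproduced in full, gives $f\in J^2$ directly from the freeness of $I/I^2$.
- The condition $f\in J^2$ forces $J$ to contain $z$ and a second coordinate. The classification then reduces to two divisibility conditions in one variable.

The proof also shows that the condition $I^2=QI$ is redundant for these rings, and that characteristic 0 is unnecessary.

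Section 3 recovers the accompanying classification of Ulrich cycles and modules in [G2, §5]. It is not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

The implication (a)⇒(b) holds because the rank of $I/I^2$ is $\mu(I)$.

### Step 1: (b) implies (c)

**Lemma 2** (after Vasconcelos). *Let $T$ be a Cohen–Macaulay local ring of dimension $r$. Let $J$ be a proper ideal of finite colength and finite projective dimension. If there is a $T$-linear surjection $\pi=(\pi_1,\dots,\pi_r)\colon J\to(T/J)^r$, then $J$ is generated by $r$ elements.*

*Proof.* If $r=0$, then $J$ is free by the Auslander–Buchsbaum formula. Its length is smaller than that of $T$, so $J=0$.

Let $r>0$. The elements $a\in J$ for which $\pi_1(a)$ is a nonunit form an ideal properly contained in $J$. Also, $J$ lies in no associated prime of $T$. Prime avoidance, which allows one nonprime ideal, gives a nonzerodivisor $a\in J$ with $\pi_1(a)$ a unit. After a change of basis, $\pi(a)=(1,0,\dots,0)$.

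Since $a$ is regular on $T$ and on $J$, the module $J/aJ$ has finite projective dimension over $T/aT$. The map $b\mapsto\pi_1(b)a$ retracts $J/aJ$ onto $aT/aJ$. So $J/aT$ is a direct summand of $J/aJ$, and it too has finite projective dimension over $T/aT$. Finally, $(\pi_2,\dots,\pi_r)$ maps $J/aT$ onto $(T/J)^{r-1}$. By induction, $J/aT$ is generated by $r-1$ elements. ∎

Assume (b). Then $I/I^2=J/(J^2+fS)$ maps onto $(S/J)^3$. As $S$ is regular of dimension 3, Lemma 2 shows that $J$ has three generators. We therefore have surjections
$$(S/J)^3\twoheadrightarrow J/J^2\twoheadrightarrow J/(J^2+fS)\twoheadrightarrow(S/J)^3 .$$
By comparing lengths, all of them are isomorphisms. Hence $f\in J^2$.

### Step 2: the shape of $J$, and (c) implies (a)

Assume $f\in J^2$. The Leibniz rule gives $2z=\partial f/\partial z\in J$. So $J=KS+zS$, where $K=J\cap R$. For an ideal of this form, setting $z=0$ shows that
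$$f\in J^2\iff g\in K^2. \tag{1}$$

Since $g$ has order at most 3, the ideal $K$ contains an element of order 1. Hence $R/K\cong k[t]/(t^\ell)$, where $\ell=\lambda(R/K)$. The maximal ideal of $R/K$ is generated by $y$ or, failing that, by $x$. Accordingly, $K$ has one of two forms:
$$
\begin{aligned}
\text{(I)}\quad &K=(x-p(y),\,y^\ell), && p\in y\,k[y],\quad \deg p<\ell;\\
\text{(II)}\quad &K=(y-q(x),\,x^\ell), && q\in x^2k[x],\quad \deg q<\ell,\quad \ell\ge2.
\end{aligned}
$$
Indeed, for suitable $p$ or $q$ (possibly zero), the displayed ideal lies in $K$ and has colength $\ell$.

It follows that $Q=KA$ is a parameter ideal. Since $I=Q+zA$ and $z^2=-g\in Q^2$, we have $I^2=QI$. Moreover, $J$ is generated by a regular sequence of length 3, so $I/I^2=J/J^2$ is free of rank 3. This proves (a).

### Step 3: (c) is equivalent to (d)

By Step 2, it remains to decide which ideals of the forms (I) and (II) satisfy $g\in K^2$.

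**Form (I).** Put $u=x-p(y)$. Then $R=k[[u,y]]$ and
$$K^2=(u^2,\,uy^\ell,\,y^{2\ell}),\qquad g\equiv g(p,y)+g_x(p,y)\,u \pmod{u^2}.$$
Therefore
$$g\in K^2\iff y^\ell\mid g_x(p,y)\ \text{ and }\ y^{2\ell}\mid g(p,y). \tag{2}$$

*Type $A_n$.* Here $g_x(p,y)=2p$, so the first condition says $p=0$. The second then says $2\ell\le n+1$.

*Type $D_n$.* Here $g_x(p,y)=2yp$, so the first condition says $p=cy^{\ell-1}$ with $c\in k$. The second becomes
$$y^{2\ell}\mid c^2y^{2\ell-1}+y^{n-1}.$$
This holds exactly when $c=0$ and $2\ell\le n-1$, or $c^2=-1$ and $n=2\ell$.

*Type $E_n$.* The case $\ell=1$, $p=0$ is a solution. Suppose that (2) holds with $\ell\ge2$. The coefficient of $y^3$ in $g(p,y)$ is $p'(0)^3$, so $y^2\mid p$. In particular, $p=0$ if $\ell=2$.

- For $E_6$ and $E_8$, the order of $g(p,y)$ is 4 and 5 respectively. So $\ell=2$.
- For $E_7$, the order of $g_x(p,y)=3p^2+y^3$ is 3, so $\ell\le3$. If $\ell=3$, then $p=cy^2$, and $y^6\mid g(p,y)=cy^5+c^3y^6$ forces $c=0$.

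Conversely, $p=0$ satisfies (2) for these values of $\ell$.

**Form (II).** With the variables exchanged, the conditions are
$$x^\ell\mid g_y(x,q)\quad\text{and}\quad x^{2\ell}\mid g(x,q).$$
Recall that $x^2\mid q$ and $\ell\ge2$. The order of $g(x,q)$ is 2 in type $A$ and 3 in type $E$, so these types have no solution. In type $D$, the order of $g_y(x,q)=x^2+(n-1)q^{n-2}$ is 2. This forces $\ell=2$ and $q=0$, that is, $K=(x^2,y)$. This is a solution, because $g(x,0)=0$.

The resulting ideals $KA+zA$ are exactly those of Table 1. This completes the proof of Theorem 1. ∎

**Remark.** In type $E$, add to $g$ any element of $(x^2y^2,xy^4)$. Steps 1 and 2 are unaffected, as are the order of $g(x,q)$ and the coefficient of $y^3$ in $g(p,y)$. When $y^2\mid p$, the classes of $g(p,y)$ modulo $y^6$ and of $g_x(p,y)$ modulo $y^4$ are also unchanged. So the list stays the same. This covers Artin's additional normal forms in characteristics 3 and 5 [Ar]. Theorem 1 therefore holds for all rational double points over $k$.

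## 3. Consequence: Ulrich cycles and Ulrich modules

In this section $\operatorname{char}k=0$. Let $I$ be an $\mathfrak m$-primary ideal. A nonzero maximal Cohen–Macaulay (MCM) module $M$ is *Ulrich with respect to $I$* if $M/IM$ is free over $A/I$ and $\lambda(M/IM)=e_I(M)$. If a parameter ideal $Q$ is a reduction of $I$, then $e_I(M)=\lambda(M/QM)$. So the second condition says $IM=QM$.

The classification of these modules in [G2] is stated in terms of the minimal resolution $X\to\operatorname{Spec}A$. Let $E_1,\dots,E_n$ be the exceptional curves and $Z_0=\sum r_iE_i$ the fundamental cycle. To translate into this language we use two classical facts.

**McKay correspondence** [AV]. The nonfree indecomposable MCM modules are $M_1,\dots,M_n$, with $\operatorname{rank}M_i=r_i$. They are indexed so that $c_1(\widetilde M_i)\cdot E_j=\delta_{ij}$, where $\widetilde M_i$ is the pullback to $X$ modulo torsion.

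**Riemann–Roch formula** [Ka, WY]. Let $Z=\sum a_iE_i>0$ be anti-nef, meaning that $Z\cdot E_j\le0$ for all $j$. Put $I_Z=H^0(X,\mathcal O_X(-Z))$ and $\ell=-Z^2/2$. Then
$$\lambda(A/I_Z)=\ell,\qquad \lambda(M_i/I_ZM_i)=r_i\ell+a_i. \tag{3}$$

For $Z=Z_0$ we have $\ell=1$, so $\mu(M_i)=2r_i$. Comparing lengths gives, as in [G2],
$$M_i/I_ZM_i\text{ is free over }A/I_Z\iff a_i=r_i\ell. \tag{4}$$

The next statement is also from [G2, §5]. We derive it from Theorem 1 by the standard device of viewing $z$ as a matrix over $R$ (compare [Kn]).

**Proposition 3.** *For an $\mathfrak m$-primary ideal $I$ and a nonzero MCM module $M$, the following are equivalent.*

1. *$I$ is not a parameter ideal, and $M$ is Ulrich with respect to $I$.*
2. *$M$ has no nonzero free summand, and $M/IM$ is free over $A/I$.*

*When they hold, $I$ is an Ulrich ideal.*

*Proof.* Under condition 1 we have $IM=QM$, so a nonzero free summand would give $I=Q$. Thus condition 2 holds.

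Assume condition 2, and put $s=2\operatorname{rank}M$. Since $M$ is a sum of modules $M_i$, we have $\mu(M)=s$. Also, $M$ is free of rank $s$ over $R$. An $R$-basis $e_1,\dots,e_s$ therefore induces an $A/I$-basis of $M/IM$.

Write $ze_j=\sum_i\theta_{ij}e_i$ with $\theta_{ij}\in R$. Reducing these relations modulo $IM$ shows that all entries of $z\cdot\mathrm{id}-\theta$ lie in $J$. The element $z$ has trace 0 in the quadratic extension $\operatorname{Frac}A/\operatorname{Frac}R$, so $\operatorname{tr}\theta=0$. Taking traces gives $sz\in J$. Hence $z\in J$, and all $\theta_{ij}$ lie in $K=J\cap R$.

Now $\theta^2=-g\cdot\mathrm{id}$ gives $g\in K^2$. By Step 2, $I=Q+zA$ is an Ulrich ideal with reduction $Q=KA$. Finally $zM\subset QM$, so $IM=QM$. ∎

Thus, for a nonparameter ideal $I$, the Ulrich modules are the nonzero finite direct sums of those $M_i$ for which $M_i/IM_i$ is free.

Number the exceptional curves as follows.

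- In type $A_n$, the curves $E_1,\dots,E_n$ form a chain.
- In type $D_n$, the curves $E_1,\dots,E_{n-2}$ form a chain, and the last two curves both meet $E_{n-2}$.
- In type $E_n$, the curves $E_1,\dots,E_{n-1}$ form a chain, and the last curve meets $E_3$.

In Table 2, $\varepsilon_j$ is the $j$-th unit vector. In each type, the cycle with $\ell=1$ is $Z_0=(r_1,\dots,r_n)$.

**Table 2.**

| Type | $Z=(a_1,\dots,a_n)$ | $(-Z\cdot E_j)_j$ | $\ell$ | Indices $i$ |
|---|---|---|---|---|
| $A_n$ | $a_j=\min(j,\ell,n+1-j)$ | $\varepsilon_\ell+\varepsilon_{n+1-\ell}$ | $1\le\ell\le\frac{n+1}2$ | $\ell\le i\le n+1-\ell$ |
| $D_n$ | $(1,2,\dots,2;1,1)$ | $\varepsilon_2$ | 1 | all |
| $D_n$ | $(2,2,\dots,2;1,1)$ | $2\varepsilon_1$ | 2 | 1 |
| $D_n$ | $a_j=\min(j,2\ell)$ for $j\le n-2$; $a_{n-1}=a_n=\ell$ | $\varepsilon_{2\ell}$ | $2\le\ell\le\frac{n-2}2$ | $i\ge2\ell$ |
| $D_{2m+1}$ | $(1,2,\dots,n-2;m,m)$ | $\varepsilon_{n-1}+\varepsilon_n$ | $m$ | $n-1,\ n$ |
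| $D_{2m}$ | $(1,2,\dots,n-2;m,m-1)$ | $2\varepsilon_{n-1}$ | $m$ | $n-1$ |
| $D_{2m}$ | $(1,2,\dots,n-2;m-1,m)$ | $2\varepsilon_n$ | $m$ | $n$ |
| $E_6$ | $(1,2,3,2,1;2)$ | $\varepsilon_6$ | 1 | all |
| $E_6$ | $(2,3,4,3,2;2)$ | $\varepsilon_1+\varepsilon_5$ | 2 | 1, 5 |
| $E_7$ | $(2,3,4,3,2,1;2)$ | $\varepsilon_1$ | 1 | all |
| $E_7$ | $(2,4,6,5,4,2;3)$ | $\varepsilon_5$ | 2 | 5, 6 |
| $E_7$ | $(2,4,6,5,4,3;3)$ | $2\varepsilon_6$ | 3 | 6 |
| $E_8$ | $(2,4,6,5,4,3,2;3)$ | $\varepsilon_7$ | 1 | all |
| $E_8$ | $(4,7,10,8,6,4,2;5)$ | $\varepsilon_1$ | 2 | 1 |

**Corollary 4** ([G2, §5]). *The Ulrich ideals of $A$ are exactly the ideals $I_Z$ with $Z$ in Table 2, and $\lambda(A/I_Z)=\ell$. The indecomposable Ulrich modules with respect to $I_Z$ are the $M_i$ with $i$ in the last column.*

*Proof.* The number $-Z\cdot E_j$ is $2a_j$ minus the sum of the neighbouring coefficients. This gives the third column, which shows that each $Z$ is anti-nef and that $-Z^2=2\ell$.

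The last column lists the solutions of $a_i=r_i\ell$, and it is never empty. By (4) and Proposition 3, each $I_Z$ is therefore an Ulrich ideal with exactly the stated indecomposable Ulrich modules.

By (3), the ideal $I_Z$ determines $Z$, so these ideals are distinct. In each type, Tables 1 and 2 have the same number of entries. By Theorem 1, there are no other Ulrich ideals. ∎

In the 2013 arXiv text of [G2], the pictures of the two cycles special to $D_{2m}$ mark the branch end with coefficient $m-1$. Criterion (4) selects the one with coefficient $m$, as in Table 2.
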